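\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pH}{{}^p\!H}

\begin{document}

\title{Eigenvalues of graphs on cosets of $\PGL_3(\mathbb F_q)$}
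\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Meemark showed that the double coset graphs on
$\PGL_2(\Fq)$ modulo a split or nonsplit torus have nontrivial
eigenvalues of absolute value at most $2\sqrt q$. We extend this
square-root bound to $\PGL_3(\Fq)$ in every characteristic. The
graphs now have degree about $q^2$, and the bound is $12q$. It holds
for all graphs attached to the anisotropic torus, and for any two
maximal tori in general position. The constant cannot be lowered
below $6$, and the corresponding statement for $\PGL_n$ fails for
every $n\ge4$. The proof uses perverse sheaves in place of explicit
models of the representations.
\end{abstract}
\maketitle

\section{Introduction}

Call an eigenvalue of a finite $d$-regular graph nontrivial if it has
an eigenfunction whose values sum to zero. Unless the graph is very
dense, its largest nontrivial eigenvalue in absolute value is at least
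of order $\sqrt d$. The Ramanujan graphs of Lubotzky-Phillips-Sarnak
\cite{LPS88}, Margulis \cite{Ma88} and Morgenstern \cite{Mo94} attain
this order, with the bound $2\sqrt{d-1}$ for all eigenvalues other
than $\pm d$.

Further examples come from double cosets. Let $H$ be a subgroup of a
finite group $G$, and let $HsH=Hs^{-1}H$ consist of $|H|$ cosets of
$H$. Joining $gH$ to the cosets contained in $gHsH$ gives an
$|H|$-regular graph $X_{HsH}$ on $G/H$. Following Li and Meemark
\cite{LM05}, we call it an $H$-graph. For $G=\PGL_2(\Fq)$ with $q$ odd,
they proved the bound $2\sqrt q$ when $H$ is a split or nonsplit
torus, and found the spectrum when $H$ is unipotent. The nonsplit
torus gives the graphs of Terras et al.\ \cite{AC92}; see also Katz
\cite{Ka93}, and Angel \cite{An96} and Evans \cite{Ev95} for even $q$.
These results rest on the fact that $H$ fixes a space of dimension at
most two in each irreducible representation, so that the eigenvalues
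can be written as character sums.

This is no longer so for $\PGL_3(\Fq)$, where a maximal torus
typically fixes a space of dimension about $q$. The Ramanujan
complexes of Li \cite{Li04} and Lubotzky-Samuels-Vishne \cite{LSV05}
lead, through automorphic forms, to a square-root bound for one
special family of double cosets of the anisotropic torus. None of
these is symmetric (see Section 6). We know of no earlier square-root
bound for the $H$-graphs of a torus of rank two.

In this paper we prove one. Let $A$ be the diagonal subgroup of
$\PGL_3(\Fq)$, of order $(q-1)^2$, and let
$K\cong\mathbb F_{q^3}^\times/\Fq^\times$ be the anisotropic torus, of
order $q^2+q+1$. Two maximal tori of $\PGL_n$ are \emph{in general
position} if neither the transition matrix between their eigenbases
over $\overline{\mathbb F}_q$ nor its inverse has a zero entry. For a
torus $T$ over $\Fq$, write $|T|=|T(\Fq)|$, and let $P_T$ be the
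orthogonal projection onto the $T(\Fq)$-fixed vectors of a unitary
representation.
\medskip

\noindent{\bf Main Theorem.} {\it Let $q$ be any prime power.}

(a) {\it Every $K$-graph of $\PGL_3(\Fq)$ has all its nontrivial
eigenvalues in $[-12q,12q]$.}

(b) {\it The same holds for the $A$-graph $X_{AsA}$ if $s$ has no zero
entry. If $s$ has a zero entry, some nontrivial eigenvalue has
absolute value at least $\frac12(q-1)^{3/2}$.}

(c) {\it More generally, let $n\in\{2,3\}$, and let $T,T'$ be maximal
tori of $\PGL_n$, defined over $\Fq$ and in general position. In every
nontrivial irreducible representation of $\PGL_n(\Fq)$,
\[
\sqrt{|T||T'|}\;\|P_TP_{T'}\|\le c_n\,q^{(n-1)/2},
\qquad c_2=2,\quad c_3=12.
\]}

The adjacency operator of $X_{HsH}$ acts on the $H$-fixed vectors of a
representation $\pi$ as $|H|P_H\pi(s)P_H$, whose norm is
$|H|\,\|P_HP_{sHs^{-1}}\|$. So for $n=2$, part (c) contains both torus
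bounds of \cite{LM05}, with the same constant and for all $q$. Part
(c) needs no symmetry, and the tori may be of different types. It
bounds the second eigenvalue of the bipartite graph with vertex
classes $G/T(\Fq)$ and $G/T'(\Fq)$ and edge set $G=\PGL_n(\Fq)$.

We do not compute any eigenvalue in proving (c). Instead we estimate a
product of $k$ averaging operators as $k\to\infty$ with $q$ fixed, so
that constants disappear on taking $k$-th roots, as in Deligne's work
\cite{De80}. The kernel of the product is the trace function of a
complex of sheaves on $\PGL_n$. We show that this complex is perverse,
which gives square-root cancellation. We then bound its stalks by an
Euler characteristic, and show by counting critical points in
characteristic zero that this has growth rate at most $c_n$.

Two examples mark the limits of the theorem. The eigenvalue $6q$ occurs
for infinitely many $q$, so the graphs need not be Ramanujan, and the
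best constant $c_3$ lies between $6$ and $12$. We have not determined
it. For every $n\ge4$, part (c) is false with any constant. We do not
know whether it then holds for sufficiently general pairs of tori.
Unipotent subgroups are not considered here.

Section 2 collects the facts we need about tori and sheaves. Perversity
is proved in Section 3, the Euler characteristic is estimated in
Section 4, and part (c) is deduced in Section 5. Sections 6 and 7 treat
the $K$- and $A$-graphs and give the two examples.

\section{Tori and sheaves on $\PGL_n$}

Until the end of Section 5, $n\in\{2,3\}$, $r=n-1$ and $D=n^2-1$. We
regard the algebraic group $\bG=\PGL_n$ as an affine open subset of
$\bP^D=\bP(M_n)$. A subalgebra $E\subset M_n$ containing $1$ defines a
connected subgroup $E^\times/\Gm$. Maximal tori arise in this way, as
do the root subgroups $U_{ij}=\{1+xe_{ij}\}$, where the $e_{ij}$ are
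the matrix units.

\begin{lemma}\label{gp}
Let $T=E^\times/\Gm$ and $T'=E'^\times/\Gm$ be maximal tori in general
position. Write matrices in an eigenbasis of $T$.
\begin{itemize}
\item[(1)] The $r$ off-diagonal entries of any one row, or of any one
column, are linear coordinates on $E'$ modulo scalars.
\item[(2)] Each $e_{ij}$ has no zero entry in an eigenbasis of $T'$.
\item[(3)] Nonscalar elements of $E$ and $E'$ never commute.
\end{itemize}
\end{lemma}

\begin{proof}
Each basis vector involves all the eigenvectors of $T'$. So an element
of $E'$ having a basis vector as an eigenvector is scalar. This gives
(1) for columns, and the dual argument gives it for rows. It also
gives (3), because for $n\le3$ a nonscalar element of $E$ has an
eigenspace spanned by one basis vector. The entries in (2) are
products of an entry of the transition matrix and an entry of its
inverse.
\end{proof}

Unless stated otherwise, varieties are over $\overline{\mathbb F}_q$
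and sheaves have coefficients in
$\overline{\mathbb Q}_\ell\cong\mathbb C$, with $\ell\nmid q$.
Functors are derived, Tate twists are omitted, and $\chi$ is the Euler
characteristic with compact support. We use the following known
results.

\begin{itemize}
\item[(F1)] Let $\cF$ be perverse. If $f$ is affine, then $f_*\cF$ lies
in perverse degrees $\le0$ and $f_!\cF$ in degrees $\ge0$. If the
fibres of $f$ have dimension $\le d$, then $f_!\cF$ lies in degrees
$\le d$. If $f$ is smooth and surjective with connected fibres of
dimension $d$, then $f^*[d]$ is exact and fully faithful on perverse
sheaves, and its image is closed under subquotients
\cite[\S\S4.1--4.2]{BBD}.

\item[(F2)] Let $\cF$ be the extension by zero of a perverse sheaf on
an affine open subset of a projective space $\bP$, and let
$i:L\to\bP$ be a general hyperplane. Then $i^*\cF[-1]\cong i^!\cF[1]$
is perverse, and $H^j(\bP\smallsetminus L,\cF)=0$ for $j\ne0$
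\cite[proof of Lemma 3.3]{Be87}.

\item[(F3)] For a complex $\cF$ on $\bP^D$, let $c(\cF)$ be the
maximum, over all dimensions, of the total Betti number of $\cF$ on a
general linear subspace of that dimension. Then
$c(\cF\otimes\cF')\le C_D\,c(\cF)c(\cF')$, where $C_D$ depends only on
$D$ \cite[\S5]{SFFK}.

\item[(F4)] Let $X$ be closed in $\Gm^N$ over an algebraically closed
field, and let $\cL=\cL_1\boxtimes\dots\boxtimes\cL_N$ be a product of
Kummer sheaves of finite order. Then $\chi(X,\cL)=\chi(X)$
\cite{Il81}. The map $H^*_c(X,\cL)\to H^*(X,\cL)$ is bijective if the
$\cL_i$ are chosen in turn, each outside a finite set depending on the
earlier choices (\cite[\S6.5]{KL85}, \cite[\S2.3]{GL96}).

\item[(F5)] If $X$ is a smooth irreducible closed subvariety of a
complex torus, then a monomial with general exponents has exactly
$|\chi(X)|$ critical points on $X$ \cite[Theorem 1]{Hu13}.
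\end{itemize}

\begin{prop}\label{stalk}
Let $\cF$ be a perverse sheaf on $\bG$, extended by zero to $\bP^D$,
and let $\Omega$ be the complement of $D+1$ general hyperplanes. Every
stalk of $\cF$ has total dimension at most $C_D\,\chi(\Omega,\cF)$.
\end{prop}

\begin{proof}
Take a general flag
$\bP^D=L_0\supset L_1\supset\dots\supset L_{D+1}=\emptyset$. By (F2),
$H^*(L_i\smallsetminus L_{i+1},\cF)$ lies in degree $-i$. Let $h_i$ be
its dimension. The localization sequences give $c(\cF)\le\sum h_i$.
Remove one of the $D+1$ hyperplanes and apply inclusion-exclusion to
the others. This gives $\chi(\Omega,\cF)=\sum\binom Di h_i\ge c(\cF)$.
Now use (F3) with $\cF'$ a skyscraper sheaf.
\end{proof}

\begin{prop}\label{lift}
Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_q$. Let
$\mathcal X$ be closed in a split torus over $W$ and smooth over $W$,
with irreducible geometric fibres $X$ (special) and $X'$ (generic).
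Then $|\chi(X)|\le|\chi(X')|$.
\end{prop}

\begin{proof}
Let $d=\dim X$. By (F4) there is a Kummer sheaf $\cL$ of $\ell$-power
order for which $H_c^*\to H^*$ is bijective on both fibres. The fibres
are smooth and affine, so these groups lie in degree $d$. Their
dimensions are $|\chi(X)|$ and $|\chi(X')|$. By Poincar\'e duality, the
cup product pairs $H^d_c(X,\cL)$ and $H^d_c(X,\cL^{-1})$ perfectly. The
specialization maps $H^d_c(X,\cL^{\pm1})\to H^d_c(X',\cL^{\pm1})$
respect cup products and traces. Hence they are injective.
\end{proof}

\section{Averaging over a torus}

Let $H\subset\bG$ be a connected subgroup of dimension $d$. Let
$a,\pr:H\times\bG\to\bG$ send $(h,z)$ to $h^{-1}z$ and $z$. A complex
$\cF$ is \emph{$H$-invariant} if $a^*\cF\cong\pr^*\cF$. By (F1), this
property passes to the \emph{constituents} of $\cF$, that is, to the
simple subquotients of its perverse cohomology sheaves $\pH^i\cF$. Put
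\[
\Av_H\cF=\pr_!\,a^*\cF[d].
\]
This complex is $H$-invariant. If $\cF$ is perverse, it lies in
perverse degrees $0,\dots,d$. For $H$-invariant $\cN$, adjunction gives
\begin{equation}\label{adj}
\begin{split}
\Hom(\Av_H\cM,\cN[-i])&=\Hom(a^*\cM,a^*\cN[d-i])\\
&=\bigoplus_j H^j(H)\otimes\Hom(\cM,\cN[d-i-j]).
\end{split}
\end{equation}
Suppose that $\cM$ and $\cN$ are nonisomorphic simple perverse sheaves.
Then \eqref{adj} is $0$ for $i=d$, and it is $\Ext^1(\cM,\cN)$ for
$i=d-1$.

As in \cite{KL85} and \cite{GL96}, we shall compare $\pr_!$ with
$\pr_*$ along the boundary of a compactification. The next lemma shows
that the boundary terms acquire an extra invariance.

\begin{lemma}\label{bdry}
Let $E\subset M_n$ be a subalgebra, and let $\cM$ be invariant under
$E^\times/\Gm$. Let $Y^\circ$ be open in a variety $Y$, and let
$\varphi:Y^\circ\to\bG$ be a morphism. Pull $\cM$ back to
$Y^\circ\times\bG$ by $(y,z)\mapsto\varphi(y)^{-1}z$. Extend the result
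to a complex $\widetilde\cM$ on $Y\times\bG$ by a sequence of functors
$j_!$ or $j_*$ coming from inclusions of open subsets of $Y$.

Suppose that a morphism $B:Y\to M_n$ satisfies
$B(y)\in\varphi(y)E\varphi(y)^{-1}$ on $Y^\circ$, and that $B=e_{uv}$
on a locally closed subset $Y_0$, where $u\ne v$. Then
$\pr_!(\widetilde\cM|_{Y_0\times\bG})$ is $U_{uv}$-invariant.
\end{lemma}

\begin{proof}
Let $Y'\subset\bA^1\times Y$ be the open set where $1+xB(y)$ is
invertible. Map $Y'\times\bG$ to $Y\times\bG$ in two ways, sending
$(x,y,z)$ to $(y,z)$ and to $(y,(1+xB(y))z)$. Both maps are smooth and
lie over $Y$. Over $Y^\circ$ the two pullbacks of $\widetilde\cM$ are
isomorphic, since $\varphi^{-1}(1+xB)\varphi\in E^\times$. By smooth
base change they are isomorphic everywhere. Now restrict to
$\bA^1\times Y_0\subset Y'$ and push forward along $Y_0$.
\end{proof}

Take $Y=\bA^1$, $Y_0=\{0\}$, a cocharacter $\varphi=\lambda$ and the
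extension $j_*$. If $\cM$ is perverse, then
$\widetilde\cM|_{0\times\bG}$ lies in perverse degrees $0$ and $1$.
Denote its $\pH^1$ by $\partial_\lambda\cM$. The functor
$\partial_\lambda$ is right exact, and $\partial_\lambda\cM\cong\cM$
when $\cM$ is invariant under $\lambda(\Gm)$.

\begin{lemma}\label{const}
Let $\cN$ be a simple perverse sheaf, invariant under the diagonal
torus. Then $\cN$ is constant in each of the following cases:
\begin{itemize}
\item[(1)] $\cN$ is invariant under every $U_{ij}$;
\item[(2)] $\cN$ is invariant under $E^\times/\Gm$ for an algebra $E$
containing a matrix $h$ with no zero entry.
\end{itemize}
\end{lemma}

\begin{proof}
The big Bruhat cell is the product of the torus and the root subgroups.
So in case (1), $\cN$ is constant on every right translate of this
cell. Being simple, it is constant. In case (2), take
$\lambda(t)=\diag(1,t,\dots,t^r)$ and
$B(t)=t^r\lambda(t)h\lambda(t)^{-1}/h_{1n}$. Then $B(0)=e_{1n}$, so
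$\cN\cong\partial_\lambda\cN$ is $U_{1n}$-invariant by Lemma
\ref{bdry}. Permuting the basis brings us to case (1).
\end{proof}

We exclude the constant sheaf by a twist on the right. Fix a torus
$S\subset\bG$ and a nontrivial Kummer sheaf $\cL$ on it. Call $\cF$
\emph{twisted} if its pullback under multiplication
$\bG\times S\to\bG$ is isomorphic to $\cF\boxtimes\cL$. This property
is preserved by $\Av_H$ and, by (F1), passes to constituents. The
constant sheaf is not twisted.

\begin{thm}\label{exact}
Let $T,T'$ be maximal tori in general position. If $\cM$ is a twisted
$T'$-invariant perverse sheaf, then $\Av_T\cM$ is perverse.
\end{thm}

\begin{proof}
We may assume that $\cM$ is simple and $T$ is diagonal. Write
$T'=E'^\times/\Gm$. By Lemma \ref{gp}(2) and Lemma \ref{const}(2),
applied in an eigenbasis of $T'$, the sheaf $\cM$ is not $H$-invariant
when $H$ is $T$ or one of the $U_{ij}$. For these $H$, \eqref{adj}
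shows that $\pH^{\dim H}\Av_H\cM$ has no simple quotient, so it is
zero. This settles $n=2$. It also shows that each $\Av_{U_{ij}}\cM$ is
perverse.

Let $n=3$, and suppose that $\pH^1\Av_T\cM$ has a simple quotient
$\cN$. Then $\cN$ is twisted and $T$-invariant. In particular
$\cN\not\cong\cM$, and \eqref{adj} gives
\begin{equation}\label{ext}
\Ext^1(\cM,\cN)\ne0.
\end{equation}
We show in two steps that $\cN$ is constant, which is a contradiction.
\smallskip

\noindent{\bf Step 1.} {\it $\cN$ is invariant under some $U_{ij}$.}
Let $j:T\to\overline T$ be the toric compactification whose fan
consists of the six Weyl chambers. The cone of
$\Av_T\cM\to\pr_*a^*\cM[2]$ is the direct image of the restriction of
$j_*a^*\cM[2]$ to $(\overline T\smallsetminus T)\times\bG$. By (F1),
$\pr_*a^*\cM[2]$ has no $\pH^1$. So $\cN$ is a constituent of the cone,
and hence of $\pr_!(j_*a^*\cM|_{Y_0\times\bG})$ for some boundary orbit
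$Y_0$.

After permuting the basis, $Y_0$ lies on an axis of the chart
$Y=\bA^2$ in which $t=\diag(1,y_1,y_1y_2)$. For $h\in E'$, the matrix
$B=y_1y_2\,tht^{-1}$ is regular on $Y$, and
\[
B\equiv h_{13}e_{13}+y_2h_{12}e_{12}+y_1h_{23}e_{23}\pmod{y_1y_2}.
\]
By Lemma \ref{gp}(1) we may take $(h_{12},h_{13})=(0,1)$, so that
$B=e_{13}$ on the axis $y_1=0$. We may also take
$(h_{13},h_{23})=(1,0)$, so that $B=e_{13}$ on the axis $y_2=0$. Thus
$\cN$ is $U_{13}$-invariant by Lemma \ref{bdry}.
\smallskip

\noindent{\bf Step 2.} {\it If $\cN$ is $U_{12}$-invariant, then it is
$U_{13}$-invariant.} By \eqref{adj} and \eqref{ext}, $\cN$ is a
quotient of $\Av_{U_{12}}\cM$. Put $\lambda(t)=\diag(1,1,t)$. Then
$\cN\cong\partial_\lambda\cN$ is a quotient of
$\partial_\lambda\Av_{U_{12}}\cM$.

Let $\varphi(t,x)=\lambda(t)(1+xe_{12})$ on $\Gm\times\bA^1$. Form
$\widetilde\cM$ as in Lemma \ref{bdry}, extending by $j_!$ to
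$\Gm\times\bP^1$ and then by $j_*$ to $\bA^1\times\bP^1$. By proper
base change, $\partial_\lambda\Av_{U_{12}}\cM$ is a perverse cohomology
sheaf of $\pr_!(\widetilde\cM|_{0\times\bP^1\times\bG})$. So $\cN$ is a
constituent of $\pr_!(\widetilde\cM|_{Y_0\times\bG})$, where $Y_0$ is
$0\times\bA^1$ or the point $(0,\infty)$. For $h\in E'$,
\[
t\,\varphi h\varphi^{-1}=(h_{13}+xh_{23})e_{13}+h_{23}e_{23}+tR(t,x),
\]
where $R$ is a polynomial matrix. It has degree at most $1$ in $x$ if
$h_{21}=0$. For $Y_0=0\times\bA^1$, take $(h_{13},h_{23})=(1,0)$ and
$B=t\varphi h\varphi^{-1}$ on the chart $x\ne\infty$. For
$Y_0=\{(0,\infty)\}$, take $(h_{21},h_{23})=(0,1)$ and
$B=x^{-1}t\varphi h\varphi^{-1}$ on the chart $x\ne0$. In both cases
$B$ is regular and equals $e_{13}$ on $Y_0$. So Lemma \ref{bdry}
proves the claim.
\smallskip

We may apply Step 2 after permuting the basis, and also after
transporting everything by $g\mapsto{}^tg^{-1}$. Therefore, for
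$\{i,j,l\}=\{1,2,3\}$, invariance under $U_{ij}$ implies invariance
under $U_{il}$ and $U_{lj}$. By Step 1, $\cN$ is invariant under all
six root subgroups. It is constant by Lemma \ref{const}(1).
\end{proof}

\section{The Euler characteristic}

In this section the ground field is $\mathbb C$. Let $T_1,\dots,T_k$ be
maximal tori of $\bG$, each in general position with the next. Let
$l_0,\dots,l_D$ be a basis of the linear forms on $M_n$, with dual
basis $m_0,\dots,m_D$. Write $w=t_1\cdots t_k$, and put
\begin{equation}\label{X}
X=\{(t_1,\dots,t_k)\in T_1\times\dots\times T_k:
l_j(w)\ne0\text{ for all }j\}.
\end{equation}
The $t_i$ and the ratios $l_j(w)/l_0(w)$ embed $X$ as a closed
subvariety of a torus.

\begin{thm}\label{growth}
For each $m\ge1$ there is a constant $C(m)$, depending only on $m$,
such that whenever $k=mN+2$ with $N\ge1$,
\[
|\chi(X)|\le C(m)\,N^D\,(96\,c_n^m)^N.
\]
\end{thm}

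The proof occupies the rest of the section. We may assume
$\chi(X)\ne0$. We begin by describing the critical points in (F5). Let
$\fg=\mathfrak{sl}_n$, let $\ft_i$ be the Lie algebra of $T_i$, and let
$p_i:\fg\to\ft_i$ take the diagonal part in an eigenbasis of $T_i$. The
logarithmic differential of a monomial on $X$ has the form
\[
\sum_{j=1}^Db_j\,d\log\frac{l_j(w)}{l_0(w)}
-\sum_{i=1}^k\tr(a_i\,dt_i\,t_i^{-1}),\qquad a_i\in\ft_i.
\]
At a given point the first sum equals $\tr(\xi_0\,dw\,w^{-1})$, where
$\xi_0\in\fg$ is determined by
\begin{equation}\label{b}
l_j(w)\,\tr(\xi_0m_jw^{-1})=b_j\qquad(1\le j\le D).
\end{equation}
Define $\xi_i=t_i^{-1}\xi_{i-1}t_i$, and note that
$p_i(\xi_i)=p_i(\xi_{i-1})$. Expanding $dw\,w^{-1}$ shows that the
point is critical exactly when $p_i(\xi_i)=a_i$ for all $i$.

So the critical points form a fibre of the morphism
$(t_1,\dots,t_k,\xi_0)\mapsto(a,b)$, from the irreducible variety
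$X\times\fg$ to a vector space of the same dimension. Fix a general
$(a,b)$. By (F5) the fibre has $|\chi(X)|$ points, and we may assume
that it avoids any given proper closed subset of $X\times\fg$.

For $1\le i<k$, the matrix $\xi_i$ lies in the affine space
\[
Z_i=\{\xi\in\fg:p_i(\xi)=a_i,\ p_{i+1}(\xi)=a_{i+1}\}
\]
of dimension $r^2$. A \emph{chain} from $i$ to $j$ is a tuple
$(\xi_i,t_{i+1},\dots,t_j)$ such that, for $i\le l\le j$, the matrix
$\xi_l$ lies in $Z_l$ and has no zero off-diagonal entry in the
eigenbases of $T_l$ and $T_{l+1}$. Each critical point gives a chain
from $1$ to $k-1$. The chains from $i$ to $j$ form an open subset of a
general fibre of a morphism
\[
\fg\times T_{i+1}\times\dots\times T_j\longrightarrow
\ft_i\times\dots\times\ft_{j+1}.
\]
They therefore form a variety of pure dimension $r^2$.

Let $\cC$ be a curve, possibly reducible, of chains ending at $j$.
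Write $\deg\cC$ for the number of zeros on $\cC$ of a general affine
function of $\xi_j$. A polynomial of degree $\delta$ in $\xi_j$ has at
most $\delta\deg\cC$ isolated zeros on $\cC$.

\begin{lemma}\label{step}
\begin{itemize}
\item[(1)] At each end, a chain can be extended by one step in at most
$n!$ ways.
\item[(2)] Let $n=3$, and let $\cC$ be a curve of chains ending at
$j-1$. Let $\cC'$ be the one-dimensional part of the set of their
extensions to $j$. Then $\deg\cC'\le12\deg\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
The two ends are alike, so we extend from $j-1$ to $j$. Write
$\zeta=\xi_{j-1}$ and $t_j=\diag(\tau_1,\dots,\tau_n)$ in an eigenbasis
of $T_j$. The condition $t_j^{-1}\zeta t_j\in Z_j$ consists of $r$
equations
\begin{equation}\label{toric}
\sum_{u\ne v}h_{vu}\zeta_{uv}\,\tau_v/\tau_u=\text{constant},
\end{equation}
where $h$ runs through a basis of $\ft_{j+1}$. For $n=2$ this is a
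quadratic equation with nonzero leading coefficient.

For $n=3$, the monomials $1$ and $\tau_v/\tau_u$ embed the toric
surface $\overline T_j$ of Section 3 in $\bP^6$ with degree $6$. Its
boundary is a hexagon of lines. On each line all coordinates vanish
except two of the $\tau_v/\tau_u$, and these two share the index $u$ or
the index $v$. At each vertex only one $\tau_v/\tau_u$ survives. Since
all $\zeta_{uv}\ne0$, Lemma \ref{gp}(1) shows that the two hyperplanes
\eqref{toric} have no common point on the boundary. Their intersection
with $\overline T_j$ is thus complete and affine. So it is finite, with
at most $6$ points. This proves (1).

Let $f$ be a general affine function on $\fg$. The equation
$f(t_j^{-1}\zeta t_j)=0$ gives a third hyperplane. The Chow form of
$\overline T_j$ has degree $6$ in each of three hyperplanes, and it
vanishes exactly when they meet on $\overline T_j$. Substituting our
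hyperplanes gives a polynomial $R(\zeta)$ of degree at most $18$. If
some off-diagonal $\zeta_{uv}$ is zero, all three pass through a
vertex. Hence
\[
R(\zeta)=R_1(\zeta)\prod_{u\ne v}\zeta_{uv},\qquad\deg R_1\le12.
\]
By the finiteness just proved, and since $f$ is general, $R_1$ does not
vanish identically on any component of $\cC$.

Every zero of $f(\xi_j)$ on $\cC'$ lies over a zero of $R_1$ on $\cC$,
and distinct zeros lie over distinct points. Indeed, pairs of distinct
points in a fibre of $\cC'\to\cC$ form a family of dimension at most
one. The two points of a pair have different $\xi_j$, so vanishing at
both imposes two conditions on $f$. This proves (2).
\end{proof}

Let $\gamma(\xi)\in\bA^r$ consist of the coefficients, of degrees
$2,\dots,n$, of the characteristic polynomial of $\xi$. It is constant
along a chain. Let $e$ be a regular nilpotent matrix which is upper
triangular in an eigenbasis of $T_i$. Under the trace form, the
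differentials of $(p_i,p_{i+1},\gamma)$ at $e$ span
$\ft_i+\ft_{i+1}+\langle e,\dots,e^r\rangle$. This sum is direct,
because by Lemma \ref{gp}(1) no nonzero element of $\ft_{i+1}$ is upper
triangular.

Put $\kappa=r^2-r$, and choose a general linear map
$x:\fg\to\bA^\kappa$. Then each $(p_i,p_{i+1},\gamma,x)$ is generically
\'etale. So we may assume that, at every critical point, the map
$(\gamma,x):Z_i\to\bA^{r^2}$ is \'etale at $\xi_i$ for all $i$. This
map has degree at most $n!$.

We now cut the chain into blocks and use the invariance of $\gamma$.
The idea comes from the product formula for dynamical degrees of Dinh
and Nguy\^en \cite{DN11}. For $1\le\nu\le N$, let $V_\nu$ be the
variety of chains from $i=1+(\nu-1)m$ to $j=1+\nu m$. Consider the five
maps
\[
\gamma(\xi_i),\qquad x(\xi_i),\qquad x(\xi_j),\qquad\xi_i,\qquad
t_{i+1}\cdots t_j
\]
from $V_\nu$ to projective spaces. Let $\overline V_\nu$ be the closure
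of their graph in a product of projective spaces. Let
$\Gamma_\nu,\Xi_\nu,\Xi'_\nu$ be the hyperplane classes of the first
three maps, and let $\Lambda_\nu$ be the sum of those of the last two.
By B\'ezout's theorem, all intersection numbers of these classes on
$\overline V_\nu$ are bounded in terms of $m$ alone. We claim that
\begin{equation}\label{fibre}
\Gamma_\nu^{\,r}\,\Xi_\nu^{\,u}\,(\Xi'_\nu)^{\kappa-u}\le6c_n^m
\qquad(0\le u\le\kappa).
\end{equation}
The left side counts the chains with a given general $\gamma$ that
satisfy $u$ general affine conditions on $x(\xi_i)$ and $\kappa-u$ on
$x(\xi_j)$. If $u$ is $0$ or $\kappa$, there are at most $n!$ choices
for one end, and so at most $(n!)^{m+1}$ chains by Lemma \ref{step}(1).
Otherwise $n=3$ and $u=1$. Then $\xi_i$ lies on a curve of degree at
most $6$, and $m$ applications of Lemma \ref{step}(2) give the bound
$6\cdot12^m$.

A critical point defines a point of
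$T_1\times V_1\times\dots\times V_N\times T_k$, a variety of dimension
$Nr^2+2r$. This point satisfies the $(N-1)r^2$ equations saying that
$\gamma$ and $x$ agree where consecutive blocks meet. It also satisfies
the $D$ equations \eqref{b}, with $\xi_0=t_1\xi_1t_1^{-1}$. These are
$Nr^2+2r$ equations in all. Since $(\gamma,x)$ is \'etale, the blocks
of any nearby solution fit together to give a critical point. So each
critical point is an isolated solution.

Compactify $T_1$ and $T_k$ by their closures $\bP^r$ in $\bP^D$, with
hyperplane classes $\Lambda_0$ and $\Lambda_{N+1}$. After clearing
denominators, each equation \eqref{b} has class $C\sum\Lambda_\nu$ for
an absolute constant $C$. All our classes are globally generated. So
the number of isolated solutions is at most the intersection number
\cite[\S12.2]{Fu98}, and
\[
|\chi(X)|\le\Bigl(C\sum_{\nu=0}^{N+1}\Lambda_\nu\Bigr)^{D}\,
\prod_{\nu=1}^{N-1}(\Gamma_\nu+\Gamma_{\nu+1})^r
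(\Xi'_\nu+\Xi_{\nu+1})^\kappa.
\]
The right side expands into at most $(C(N+2))^D16^N$ monomials. Each is
a product of intersection numbers on the factors.

Consider a nonzero monomial. Each $\Gamma_\nu$ has exponent at most
$r$, and these exponents add up to $r(N-1)$. So $\Gamma_\nu^r$ occurs
for all but at most $r$ values of $\nu$. Also $\Lambda_\nu$ occurs for
at most $D$ values of $\nu$. Therefore \eqref{fibre} applies to all but
at most $D+r$ blocks, and the remaining blocks contribute a factor
bounded in terms of $m$. Theorem \ref{growth} follows.

\section{The angle between two tori}

Let $T,T'$ be as in part (c) of the Main Theorem, and let $\pi$ be a
nontrivial irreducible representation of $G=\PGL_n(\Fq)$. Put $P=P_T$,
$P'=P_{T'}$ and $\sigma=\|PP'\|$. If $n=q=2$, then $|T||T'|\le3$ and
there is nothing to prove. In all other cases $G$ is generated by its
semisimple elements. We may assume that $\sigma>0$. Choose a unit
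vector $v$ with $PP'Pv=\sigma^2v$.

We first find a maximal torus $S$ over $\Fq$ such that $S\cap T$ is
finite and $S(\Fq)$ does not fix $v$. If $T'(\Fq)$ does not fix $v$,
take $S=T'$. Otherwise $v$ is fixed by both $T(\Fq)$ and $T'(\Fq)$, and
we are free to exchange the two tori. Some semisimple element moves
$v$, and it lies in a maximal torus $S$ over $\Fq$. By Lemma
\ref{gp}(3), $S$ meets one of $T,T'$ only in the identity. We call that
one $T$.

There is now a character $\theta\ne1$ of $S(\Fq)$ such that the
projection $Q=|S|^{-1}\sum_t\theta(t)\pi(t)$ has $Qv\ne0$. Let $m$ be
even, put $k=mN+2$, and let $T_1,\dots,T_k$ be the sequence
$T,T',T,\dots,T',T,S$. Define
\[
f(g)=\sum_{\substack{t_i\in T_i(\Fq)\\ t_1\cdots t_k=g}}\theta(t_k).
\]
Then $\sum_gf(g)\pi(g)=|T||S|\,(|T||T'|PP')^{mN/2}PQ$. Applying the
adjoint of this operator to $v$ gives
\begin{equation}\label{lower}
\bigl(\sigma\sqrt{|T||T'|}\,\bigr)^{mN}\|Qv\|\le|G|\max_g|f(g)|.
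\end{equation}

Let $\cL$ be the Kummer sheaf on $S$ with trace function $\theta$. It
is geometrically nontrivial. Let $w:T_1\times\dots\times T_k\to\bG$ be
multiplication, and put $\cF_k=w_!\cL[kr]$, with $\cL$ pulled back from
the last factor. The trace function of $\cF_k$ is $f$. The map
$T\times S\to\bG$ is affine with finite fibres, so the corresponding
complex $\cF_2$ is perverse by (F1). It is also twisted and
$T$-invariant. Since
\[
\cF_k=(\Av_T\Av_{T'})^{mN/2}\cF_2,
\]
Theorem \ref{exact} shows that $\cF_k$ is perverse. In particular,
$H^i_c(w^{-1}(g),\cL)=0$ for all $g$ and all $i>kr$. By Deligne's
theorem \cite[3.3.1]{De80}, the Frobenius eigenvalues on $H^i_c$ have
absolute value at most $q^{i/2}$. Proposition \ref{stalk} and (F4)
therefore give
\[
|f(g)|\le C_D\,q^{kr/2}\,|\chi(X)|,
\]
where $X$ is defined by \eqref{X} over $\overline{\mathbb F}_q$, with
general forms $l_j$.

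Write each $T_i$ as a conjugate of the diagonal torus, and lift the
conjugating matrices and the $l_j$ to the Witt vectors. The lifts of a
matrix are Zariski dense. So we can arrange that consecutive tori,
including the last two, are in general position on the generic fibre.
That fibre is defined over a finitely generated field, which embeds in
$\mathbb C$. By Proposition \ref{lift}, the bound of Theorem
\ref{growth} holds for $X$. Together with \eqref{lower}, this gives
\[
\bigl(\sigma\sqrt{|T||T'|}\,\bigr)^{mN}\le
C'N^D\,96^N\,(c_nq^{r/2})^{mN},
\]
with $C'$ independent of $N$. Take $mN$-th roots, let $N\to\infty$, and
then let $m\to\infty$. The outcome is part (c) of the Main Theorem.

\begin{thm}\label{angle}
Let $n\in\{2,3\}$, and let $T,T'$ be maximal tori of $\PGL_n$ over
$\Fq$ in general position. Then
$\sqrt{|T||T'|}\,\|P_TP_{T'}\|\le c_nq^{(n-1)/2}$ in every nontrivial
irreducible representation of $\PGL_n(\Fq)$.
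\end{thm}

\section{The $K$-graphs}

Identify $\Fq^3$ with $\mathbb F_{q^3}$, and let $\phi(x)=x^q$. Every
linear endomorphism can be written uniquely as
\[
s=\alpha_0+\alpha_1\phi+\alpha_2\phi^2,\qquad
\alpha_j\in\mathbb F_{q^3}.
\]
In a suitable eigenbasis of $K$, the map $\phi$ is a cyclic permutation
matrix, and the nine entries of $s$ are the conjugates of the
$\alpha_j$. Let $\omega(s)$ be the number of nonzero $\alpha_j$. It
depends only on $KsK$. The tori $K$ and $sKs^{-1}$ are in general
position exactly when $\omega(s)=\omega(s^{-1})=3$.

If $\omega(s)=1$, then $s$ normalizes $K$, and $KsK$ is a single coset.
If $\omega(s)=2$, then $s=\alpha\phi^j(1-z)$ with $z=\beta\phi$ and
$\alpha\beta\ne0$. The generators used in \cite{LSV05} are of this
kind. Here $(1-z)(1+z+z^2)=1-z^3$ is a scalar, and it is nonzero
because $1-z$ is invertible and $1+z+z^2\ne0$. Thus
$\omega(s^{-1})=3$, and $KsK$ is not symmetric.

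A double coset defining a $K$-graph must therefore have
$\omega(s)=\omega(s^{-1})=3$. So Theorem \ref{angle} applies to all of
them.

\begin{thm}
The nontrivial eigenvalues of every $K$-graph of $\PGL_3(\Fq)$ have
absolute value at most $12q$.
\end{thm}

\section{The $A$-graphs}

Let $A$ be the diagonal subgroup of $\PGL_n(\Fq)$, for the moment with
any $n$, and let $X_{AsA}$ be an $A$-graph. Suppose that $Y,Y'$ are
$A$-orbits in $\Pi=\bP^{n-1}(\Fq)$ with $sY\cap Y'\ne\emptyset$. Put
$f=1_Y-|Y|/|\Pi|$ and $f'=1_{Y'}-|Y'|/|\Pi|$. These functions are
$A$-invariant and have sum zero. They satisfy $\|f\|^2\le|Y|$,
$\|f'\|^2\le|Y'|$ and $\langle sf,f'\rangle\ge1-|Y||Y'|/|\Pi|$. Hence
the graph has a nontrivial eigenvalue $\lambda$ with
\begin{equation}\label{orbits}
|\lambda|\ge\frac{(q-1)^{n-1}}{\sqrt{|Y||Y'|}}
\Bigl(1-\frac{|Y||Y'|}{|\Pi|}\Bigr).
\end{equation}

Now let $n=3$. Since $AsA$ is symmetric, $s$ and $s^{-1}$ have their
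zero entries in the same places. If there are none, Theorem \ref{angle}
applies. If $s_{ij}=0$, let $Y$ be the $j$-th coordinate point and let
$Y'$ be the orbit of $sY$. Then $Y'$ lies on a coordinate line and
$|Y'|\le q-1$. With \eqref{orbits}, this gives part (b) of the Main
Theorem.

\begin{thm}
Let $X_{AsA}$ be an $A$-graph of $\PGL_3(\Fq)$. Its largest nontrivial
eigenvalue in absolute value is at most $12q$ if $s$ has no zero entry,
and at least $\frac12(q-1)^{3/2}$ otherwise.
\end{thm}

We finish with the two examples mentioned in the introduction.

\begin{prop}
\begin{itemize}
\item[(1)] Let $q=p^2$ with $p\equiv5\pmod 6$ prime. There is an
$A$-graph $X_{AsA}$ of $\PGL_3(\Fq)$ such that $s$ has no zero entry
and $6q$ is a nontrivial eigenvalue.
\item[(2)] Let $n\ge4$, and let $\Fq$ have characteristic greater than
$n$. There is an $A$-graph $X_{AsA}$ of $\PGL_n(\Fq)$ such that $s$ has
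no zero entry and some nontrivial eigenvalue has absolute value at
least $\frac12(q-1)^{n-2}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $V$ be the space of polynomials $u(x)$ over $\Fq$ of degree at
most $2$, with the values at the cube roots of unity as coordinates.
Let $s$ be the involution $u(x)\mapsto u(-x)$. It has no zero entry,
because a nonzero element of $V$ has at most two roots.

Let $\rho$ be the quadratic character of $\Fq$, with $\rho(0)=0$. The
group $\PGL_3(\Fq)$ acts on the functions on $V$ satisfying
$f(cu)=\rho(c)f(u)$, by $(gf)(u)=\rho(\det g)f(g^{-1}u)$. The $A$-fixed
vectors are the multiples of $f(u)=\rho(\prod_{x^3=1}u(x))$, and $f$ is
not fixed by the whole group. Since $\rho(\det s)=\rho(-1)=1$, we
obtain the nontrivial eigenvalue
\[
|A|\,\frac{\langle sf,f\rangle}{\langle f,f\rangle}
=\sum_{[u]\in\bP(V)}\rho\Bigl(\prod_{x^6=1}u(x)\Bigr).
\]
The points of $\bP(V)$ are the effective divisors of degree $2$ on
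$\bP^1$. By the symmetry of the resultant, the summand is the value at
this divisor of the quadratic character of the double cover
$y^2=x^6-1$. So the sum is the coefficient of $z^2$ in the numerator
$L(z)$ of the zeta function of this curve.

The Jacobian of the curve is isogenous to the product of the elliptic
curves $y^2=x^3-1$ and $y^2=1-x^3$. Each has $p+1$ points over
$\mathbb F_p$, because cubing is a bijection there. Thus
$L(z)=(1+pz)^4$ over $\Fq$, and the coefficient is $6p^2=6q$.

(2) Let $s=1-\frac2nJ$, where $J$ is the all-ones matrix. This is an
involution with no zero entry, so it defines an $A$-graph. It fixes the
point $(1:-1:0:\dots:0)$, whose $A$-orbit $Y$ has $q-1$ elements. Apply
\eqref{orbits} with $Y'=Y$.
\end{proof}

Since $n-2>(n-1)/2$ for $n\ge4$, a bound of the form given in part (c)
of the Main Theorem holds exactly for $n=2$ and $n=3$.

\end{document}
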